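\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\dd}{\mathrm d}
\newcommand{\dstar}{\mathrm d^*}
\newcommand{\DeltaH}{\Delta_H}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}

\title{A direct proof of eigenvalue rigidity for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

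\begin{document}

\begin{abstract}
Chow, Koh and Wu proved the Gallot--Meyer eigenvalue bound for $p$-forms under the Petersen--Wink curvature condition. They showed that equality forces a round or Sasakian universal cover in the closed case, and the hemisphere when there is a weakly $p$-convex boundary. We give a shorter proof of both theorems, which uses no holonomy classification and no earlier spectral or hemisphere rigidity theorem. These are replaced by the first derivative test at a maximum and a lemma in linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

A sharp lower bound for an eigenvalue raises the problem of finding the metrics that attain it. For Lichnerowicz's bound on functions, Obata \cite{Obata} showed that the round sphere is the only one. The corresponding bound on $p$-forms, $1\leq p\leq n/2$, is due to Gallot and Meyer \cite{GM}: if the curvature operator of a closed $n$-manifold is at least the identity, then no eigenvalue of the Hodge Laplacian lies below $p(n-p+1)$. In this setting Gallot \cite{Gallot} found extremal Sasakian metrics that are not round. Recently Chow, Koh and Wu \cite{CKW} established the bound, together with its rigidity, under a weaker hypothesis modeled on the vanishing theorem of Petersen and Wink \cite{PW}. Our purpose is to give a simpler proof of their results.

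Write $\mu_1\leq\cdots\leq\mu_{\binom n2}$ for the eigenvalues of the curvature operator $\R$ of $(M^n,g)$, with the convention that $\R=\Id$ on the unit sphere. The hypothesis is the pointwise inequality
\begin{equation}\label{eq:curvature}
\mu_1+\cdots+\mu_{n-p}\geq n-p.
\end{equation}
For closed $M$, the lowest eigenvalue $\lambda_1^{(p)}(M,g)$ of $\DeltaH=\dd\dstar+\dstar\dd$ on $p$-forms is the infimum of
\begin{equation}\label{eq:rayleigh}
\frac{\|\dd\omega\|^2+\|\dstar\omega\|^2}{\|\omega\|^2}
\end{equation}
over nonzero smooth $p$-forms, where $\|\cdot\|$ is the norm of $L^2(M)$.

\begin{maintheorem}[Chow--Koh--Wu]\label{thm:closed}
Fix integers $n\geq3$ and $1\leq p\leq n/2$. Every closed connected manifold $(M^n,g)$ satisfying \eqref{eq:curvature} has
\[
\lambda_1^{(p)}(M,g)\geq p(n-p+1).
\]
When equality holds, $\R\geq\Id$ and the universal cover $\widetilde M$ is diffeomorphic to $S^n$. Moreover, either $\widetilde M$ is the unit sphere, or $\widetilde M$ is a nonround Sasakian manifold, $n$ is odd and $p$ is even. For $p=1$, equality forces $M$ itself to be the unit sphere.
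\end{maintheorem}

Now let $M$ have a smooth boundary $\Sigma$, with outward unit normal $\nu$ and shape operator $AX=\nabla_X\nu$. If the eigenvalues $\kappa_1\leq\cdots\leq\kappa_{n-1}$ of $A$ satisfy
\begin{equation}\label{eq:pconvex}
\kappa_1+\cdots+\kappa_p\geq0
\end{equation}
everywhere, one says that $\Sigma$ is weakly $p$-convex. The lowest absolute eigenvalue $\lambda_{1,\mathrm{abs}}^{(p)}(M,g)$ is the infimum of \eqref{eq:rayleigh} subject to $\iota_\nu\omega=0$ on $\Sigma$. For $\R\geq\Id$, the inequality in the next theorem appears in work of Guerini and Savo \cite{GS}.

\begin{maintheorem}[Chow--Koh--Wu]\label{thm:boundary}
Fix integers $n\geq3$ and $1\leq p\leq n/2$. Every compact connected manifold $(M^n,g)$ with nonempty smooth boundary satisfying \eqref{eq:curvature} and \eqref{eq:pconvex} has
\[
\lambda_{1,\mathrm{abs}}^{(p)}(M,g)\geq p(n-p+1).
\]
The bound is attained by the unit hemisphere and, up to isometry, by no other manifold.
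\end{maintheorem}

The first step of our proof follows \cite{CKW}. The Bochner formula, applied in two adjacent degrees, turns an extremal eigenform into a parallel form $\Phi$ on the metric cone, and gives $\R\geq\Id$ when $p\geq2$. The treatment of the boundary term and the idea of studying the kernel of $\Phi$ also come from \cite{CKW}, and the passage to the cone is that of B\"ar \cite{Bar} and Semmelmann \cite{Semmelmann}. We only reorganize this step, so that one computation covers both theorems in all degrees. The new arguments concern what $\Phi$ says about the metric.

In the boundary problem, \cite{CKW} first shows that $M$ is a ball by a theorem of H.~Wu. It then uses the irreducibility of the cone over $\Sigma$, a Dirichlet test function, and the rigidity theorems of Reilly \cite{Reilly} and Hang--Wang \cite{HW}, with Escobar's theorem \cite{Escobar} for $p=1$. We replace this chain by Lemma~\ref{lem:vanishing}, which says that a closed bundle-valued form is zero if it annihilates a nonzero parallel distribution on the cone. Its proof is one differentiation at a maximum point. Applied to the curvature of the cone it gives $\R=\Id$, and applied to the shape operator it gives $A=0$. For closed manifolds the first application is Gallot's theorem that a reducible cone is flat \cite[Proposition~3.1]{Gallot}, and our auxiliary function $u$ is familiar from that context; see also \cite{MM}.

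In the closed problem, \cite{CKW} invokes Semmelmann's classification of special Killing forms \cite{Semmelmann}, which rests on Berger's list of holonomy groups, and then eliminates the unwanted cases. We construct the Sasakian structure directly in Lemma~\ref{lem:algebra}. The main observation is that a Lie algebra containing the image of a curvature operator is preserved by the anticommutator with the Ricci tensor. On a cone the Ricci tensor has a kernel, so this decomposes the Lie algebra into blocks, which Schur's lemma identifies. The statement of Lemma~\ref{lem:algebra} is a known consequence of the holonomy classification; see Cleyton and Swann \cite[Theorem~4.13]{CS}. Our contribution is its elementary proof, which borrows from Simons \cite{Simons} the device of averaging a curvature tensor.

One deep result remains, the theorem of B\"ohm and Wilking \cite{BW} that a closed manifold with positive curvature operator is diffeomorphic to a spherical space form. Exactly as in \cite{CKW}, it serves only to deduce the diffeomorphism type of $\widetilde M$ from $\R\geq\Id$. No other assertion of either theorem depends on it.

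\section{The eigenvalue bound and the equality equations}

\subsection{The lower bounds}

On a Euclidean space $V$ we identify forms with multivectors, and $\Lambda^2V$ with $\so(V)$ through $(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y$. This Lie algebra acts on $\Lambda^kV$ by derivations. An algebraic curvature operator is a symmetric endomorphism $T$ of $\Lambda^2V$ satisfying the first Bianchi identity. Given an orthonormal eigenbasis $\theta_j$ of $T$ with eigenvalues $\tau_j$, put
\[
\Q_T=-\sum_j\tau_j\theta_j^2:\Lambda^kV\to\Lambda^kV.
\]
Then $\Q_T=\Ric_T$ in degree one, $\Q_{\Id}=k(\dim V-k)$ in degree $k$, and the Weitzenb\"ock formula reads $\DeltaH=\nabla^*\nabla+\Q_{\R}$; see \cite[Chapter~9]{Petersen}.

Throughout this subsection and the next, $M$ satisfies the hypotheses of Theorem~\ref{thm:closed} or~\ref{thm:boundary}, with $\Sigma$ empty in the first case. Set $\Sc=\R-\Id$ and $\sigma_j=\mu_j-1$. Let $\phi$ be a $k$-form, $1\leq k\leq n-1$, and let $q=\min\{k,n-k\}$. We recall the estimate of Petersen and Wink \cite{PW} with its proof. In a suitable orthonormal basis, a unit bivector is $\theta=\sum t_ie_{2i-1}\wedge e_{2i}$ with $\sum t_i^2=1$. Each eigenvalue of $\theta$ on $k$-forms is $\sqrt{-1}$ times a signed sum of at most $q$ of the $t_i$, so $|\theta\phi|^2\leq q|\phi|^2$. Since $\sum_j|\theta_j\phi|^2=q(n-q)|\phi|^2$, it follows that
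\begin{equation}\label{eq:PW}
\langle\Q_{\Sc}\phi,\phi\rangle=\sum_j\sigma_j|\theta_j\phi|^2\geq q(\sigma_1+\cdots+\sigma_{n-q})|\phi|^2.
\end{equation}
By \eqref{eq:curvature} we have $\sigma_1+\cdots+\sigma_{n-p}\geq0$, and hence $\sigma_j\geq0$ for $j\geq n-p$. Thus $\Q_{\Sc}\geq0$ whenever $q\leq p$. The case $k=1$ says that $\Ric\geq(n-1)g$.

Suppose that $\iota_\nu\phi=0$ on $\Sigma$, and let $e_1,\ldots,e_{n-1}$ denote orthonormal principal directions at a boundary point. The integrated Weitzenb\"ock formula \cite[Theorem~3]{RS} is
\[
\|\dd\phi\|^2+\|\dstar\phi\|^2=\|\nabla\phi\|^2+\int_M\langle\Q_{\R}\phi,\phi\rangle+\int_\Sigma\sum_a\kappa_a|\iota_{e_a}\phi|^2.
\]
The twistor operator $P_X\phi=\nabla_X\phi-\frac1{k+1}\iota_X\dd\phi+\frac1{n-k+1}X\wedge\dstar\phi$ is an orthogonal projection of $\nabla\phi$, and $|\nabla\phi|^2=|P\phi|^2+\frac1{k+1}|\dd\phi|^2+\frac1{n-k+1}|\dstar\phi|^2$ \cite[Section~2]{Semmelmann}. Therefore
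\begin{equation}\label{eq:integral}
\begin{aligned}
&\frac{k}{k+1}\|\dd\phi\|^2+\frac{n-k}{n-k+1}\|\dstar\phi\|^2-k(n-k)\|\phi\|^2\\
&\qquad=\|P\phi\|^2+\int_M\langle\Q_{\Sc}\phi,\phi\rangle+\int_\Sigma\sum_a\kappa_a|\iota_{e_a}\phi|^2.
\end{aligned}
\end{equation}
The boundary integrand is at least $(\kappa_1+\cdots+\kappa_k)|\phi|^2$, which is nonnegative for $k\geq p$.

For $k=p$, the right side of \eqref{eq:integral} is nonnegative and $\frac p{p+1}\leq\frac{n-p}{n-p+1}$. This proves the inequalities in both theorems. The two coefficients differ unless $n=2p$, so a form attaining the bound is closed unless $n=2p$.

\subsection{The parallel form at equality}

For a Riemannian manifold $N$, let $E_N=\mathbb R\rho\oplus TN$ be the orthogonal sum of $TN$ and a trivial line bundle with unit section $\rho$. Give it the metric connection
\[
D_X\rho=X,\qquad D_XY=\nabla_XY-\langle X,Y\rangle\rho.
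\]
This is the tangent bundle of the cone $\dd r^2+r^2g_N$ along $r=1$, with $\rho=\partial_r$. One calls $N$ Sasakian if its cone is K\"ahler, that is, if $E_N$ has a parallel orthogonal complex structure. For the unit sphere, $E_N=S^n\times\mathbb R^{n+1}$ with the trivial connection, and $\rho$ is the position vector.

We write $E=E_M$. The curvature of $D$ annihilates $\rho$ and acts on $TM$ as $R(X,Y)-X\wedge Y$. It is therefore $\Sc(X\wedge Y)$, where $\Sc$ is extended by zero to an algebraic curvature operator on each fiber of $E$. If $\alpha$ and $\beta$ are forms on $M$ of degrees $k-1$ and $k$, then
\begin{equation}\label{eq:cone}
D_X(\rho\wedge\alpha+\beta)=\rho\wedge(\nabla_X\alpha-\iota_X\beta)+(\nabla_X\beta+X\wedge\alpha).
\end{equation}

\begin{proposition}\label{prop:parallel}
Assume equality in Theorem~\ref{thm:closed} or~\ref{thm:boundary}. Then $\Lambda^kE$ has a nonzero parallel section $\Phi$ with $\iota_\nu\Phi=0$ on $\Sigma$, where either $k=p$, or $n=2p$ and $k=p+1$. If $p\geq2$, then also $\Sc\geq0$.
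\end{proposition}

\begin{proof}
By elliptic theory, the infimum of \eqref{eq:rayleigh} is attained by a smooth eigenform $\omega$ with $\iota_\nu\omega=\iota_\nu\dd\omega=0$. If $\dd\omega=0$, take $\beta=\omega$ and $k=p$. Otherwise $n=2p$, and we take $\beta=\dd\omega$ and $k=p+1$. In both cases $k\leq n-1$, and $\beta$ is a nonzero closed $k$-form with $\DeltaH\beta=k(n-k+1)\beta$ and $\iota_\nu\beta=0$. Put $\alpha=\dstar\beta/(n-k+1)$, so that
\begin{equation}\label{eq:pair}
\dd\alpha=k\beta,\qquad\dstar\alpha=0,\qquad\dd\beta=0,\qquad\dstar\beta=(n-k+1)\alpha.
\end{equation}
The condition $\iota_\nu\beta=0$ says that the local Hodge dual of $\beta$ pulls back to zero on $\Sigma$. Since pullback commutes with $\dd$, we also have $\iota_\nu\alpha=0$. Integration by parts gives $k\|\beta\|^2=(n-k+1)\|\alpha\|^2$. Hence the left side of \eqref{eq:integral} vanishes for $\beta$ and, if $k\geq2$, for $\alpha$ in degree $k-1$. In these degrees $q$ is $p$ or $p-1$, so $\Q_{\Sc}\geq0$.

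For $\beta$, the three terms on the right of \eqref{eq:integral} are nonnegative and must vanish. In particular $P\beta=0$, which reads $\nabla_X\beta=-X\wedge\alpha$.

We claim that $\nabla_X\alpha=\iota_X\beta$. For $k=1$ this is part of \eqref{eq:pair}. For $k\geq2$ it is the equation $P\alpha=0$, which follows in the same way if the boundary integrand of $\alpha$ is nonnegative. To check this, differentiate $\iota_\nu\beta=0$ along $\Sigma$:
\[
0=\kappa_a\iota_{e_a}\beta-\iota_\nu(e_a\wedge\alpha)=\kappa_a\iota_{e_a}\beta.
\]
Where $\beta\neq0$, at least $k\geq p$ of the $\kappa_a$ vanish, so $\kappa_p\leq0$ and \eqref{eq:pconvex} forces $\kappa_1=0$. Thus $A\geq0$ on the closure of $\{x\in\Sigma:\beta_x\neq0\}$. On its open complement in $\Sigma$ we have $e_a\wedge\alpha=-\nabla_{e_a}\beta=0$, and so $(n-k)\alpha=\sum_a\iota_{e_a}(e_a\wedge\alpha)=0$. The integrand is nonnegative on both sets, and the claim follows. By \eqref{eq:cone}, the section $\Phi=\rho\wedge\alpha+\beta$ has the required properties.

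Finally let $p\geq2$. One of the forms $\alpha,\beta$ has $q=p-1$; call it $\phi$. Its curvature term in \eqref{eq:integral} vanishes, so \eqref{eq:PW} gives
\[
0=\langle\Q_{\Sc}\phi,\phi\rangle\geq(p-1)\sigma_{n-p+1}|\phi|^2.
\]
On the open set where $\sigma_{n-p+1}>0$ we get $\phi=0$, and then $\Phi=0$ by \eqref{eq:pair}. As $\Phi$ has no zeros, this set is empty. Hence $\sigma_1,\ldots,\sigma_{n-p}$ are nonpositive with nonnegative sum, and $\sigma_1=0$.
\end{proof}

\subsection{Parallel subbundles}

No curvature or convexity assumption is needed in this subsection. We write $v^\top$ for the $TN$-component of $v\in E_N$, and $\pi_L$ for the orthogonal projection onto a subspace or subbundle $L$.

\begin{lemma}\label{lem:vanishing}
Let $N$ be a compact Riemannian manifold and $L\subset E_N$ a parallel subbundle of positive rank. At each point of $\partial N$, assume that the unit normal lies in $L$ or in $L^\perp$. Let $F$ be a $j$-form on $N$, $j\geq1$, with values in a Euclidean vector bundle with a metric connection. If
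\[
\dd^\nabla F=0\qquad\text{and}\qquad\iota_{v^\top}F=0\quad\text{for all }v\in L,
\]
then $F=0$.
\end{lemma}

\begin{proof}
Write $\pi_L\rho=u\rho+\xi$ with $\xi$ tangent to $N$. Then $u=|\pi_L\rho|^2\geq0$ and $|\xi|^2=u(1-u)$. The two components of the identity $D_X(\pi_L\rho)=\pi_LX$ are
\[
X(u)=2\langle\xi,X\rangle,\qquad\nabla_X\xi=(\pi_LX)^\top-uX.
\]
Since $\dd^\nabla F=0$ and $\iota_\xi F=0$, Cartan's formula gives
\[
(\nabla_\xi F)(X_1,\ldots,X_j)=-\sum_{i=1}^jF(X_1,\ldots,\nabla_{X_i}\xi,\ldots,X_j)=ju\,F(X_1,\ldots,X_j).
\]
The nonnegative function $f=u|F|^2$ therefore satisfies
\[
\xi(f)=2(1-u+ju)f\geq2f.
\]
The field $\xi$ is tangent to $\partial N$, because there $\langle\xi,\nu\rangle=\langle\rho,\pi_L\nu\rangle=0$. Hence $\xi(f)=0$ at a maximum point of $f$, even one on the boundary, and so $f\equiv0$. If $u$ vanished on a nonempty open set, then $\pi_L\rho=0$ and $\pi_LX=D_X(\pi_L\rho)=0$ there, although $L$ has positive rank. Thus $F$ vanishes on a dense set.
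\end{proof}

We will twice use a standard consequence of the first Bianchi identity. Let $T$ be an algebraic curvature operator whose image preserves an orthogonal splitting $V_1\oplus V_2$. Then
\begin{equation}\label{eq:split}
T(V_1\wedge V_2)=0,\qquad T(\Lambda^2V_i)\subset\Lambda^2V_i\quad(i=1,2).
\end{equation}
The first assertion holds because $T$ is symmetric. For the second, if $x,y$ lie in one summand and $z$ in the other, then $T(x\wedge y)z=-T(y\wedge z)x-T(z\wedge x)y=0$.

\begin{proposition}\label{prop:flat}
Let $M$ be compact and connected. Suppose that $E$ has a parallel subbundle $L$, different from $0$ and $E$, with $\nu\perp L$ along the possibly empty boundary. Then $\R=\Id$.
\end{proposition}

\begin{proof}
The curvature form $F(X,Y)=\Sc(X\wedge Y)|_{L^\perp}$ of $L^\perp$ is closed by the second Bianchi identity. For $v\in L$, equation \eqref{eq:split} gives $\Sc(v^\top\wedge Y)=\Sc(v\wedge Y)\in\Lambda^2L$, so $\iota_{v^\top}F=0$. By Lemma~\ref{lem:vanishing}, $L^\perp$ is flat. Exchanging $L$ and $L^\perp$ shows that $L$ is flat as well, and so $\Sc=0$.
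\end{proof}

\section{Rigidity in the closed case}

\begin{lemma}\label{lem:algebra}
Let $H\subset SO(V)$ be a closed connected subgroup acting irreducibly on $V$, with Lie algebra $\fh\neq\so(V)$. Suppose that some algebraic curvature operator $T$ with $\tr T\neq0$ has image in $\fh\cap\Lambda^2W$, where $W$ is a proper subspace of $V$. Then the center of $\fh$ contains an element $J$ with $J^2=-\Id$.
\end{lemma}

\begin{proof}
Choose the pair $(T,W)$ with $\dim W$ minimal, and put $U=W^\perp$ and $\fk=\fh\cap\Lambda^2W$. Then $\fk$ acts irreducibly on $W$. Otherwise \eqref{eq:split} would split $T$ into two curvature operators on smaller subspaces, both with image in $\fh$, and one of them would have nonzero trace. Average $T$ over the compact group $\{h\in H:h|_U=\Id\}$, whose Lie algebra is $\fk$. This preserves the trace and keeps the image in $\fk$. Now $\Ric_T$ commutes with $\fk$ and vanishes on $U$, so after scaling we may assume $\Ric_T=\pi_W$.

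The first Bianchi identity can be written $\sum_j\tau_j\,\theta_jx\wedge\theta_jy=T(x\wedge y)$. It gives the usual expression for $\Q_T$ in degree two:
\begin{equation}\label{eq:key}
\pi_WB+B\pi_W=2T(B)-\sum_j\tau_j[\theta_j,[\theta_j,B]]\qquad\text{for all }B\in\so(V).
\end{equation}
Here $\theta_j\in\fk$ whenever $\tau_j\neq0$, so the right side lies in $\fh$ if $B$ does. The operator on the left has eigenvalues $2$, $1$, $0$ on $\Lambda^2W$, $W\wedge U$, $\Lambda^2U$. Consequently
\begin{equation}\label{eq:blocks}
\fh=\fk\oplus\fm\oplus\fl,\qquad\fm\subset W\wedge U,\qquad\fl\subset\Lambda^2U.
\end{equation}
Let $\fm W\subset U$ be the span of the vectors $Bw$ with $B\in\fm$ and $w\in W$. Since $[\fl,\fm]\subset\fm$, the subspace $W\oplus\fm W$ is $\fh$-invariant, and hence $\fm W=U$. On the other hand,
\begin{equation}\label{eq:bracket}
[w\wedge z,w'\wedge z']=\langle w,w'\rangle\,z'\wedge z+\langle z,z'\rangle\,w'\wedge w\qquad(w,w'\in W,\ z,z'\in U),
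\end{equation}
so $W\wedge U$ generates $\so(V)$. Hence $\fm\neq W\wedge U$.

Complexify, extending the inner product bilinearly. The space $\fm_\CC$ is a $\fk$-submodule of $W_\CC\otimes U_\CC$, where $\fk$ acts trivially on $U_\CC$. If $W_\CC$ were irreducible, Schur's lemma would give $\fm_\CC=W_\CC\wedge Z$ for a subspace $Z\subset U_\CC$. Then $\fm W=U$ would force $\fm=W\wedge U$, which we have excluded. Thus $W_\CC=Y\oplus\overline Y$ with $Y$ irreducible. Let $I$ be the real operator equal to $i$ on $Y$, to $-i$ on $\overline Y$, and to zero on $U$. It commutes with $\fk$. Its symmetric part is a scalar on $W$ and has trace zero, so $I\in\Lambda^2W$. Taking $B=I$ in \eqref{eq:key} gives $I=T(I)\in\fk$. In particular, $Y$ and $\overline Y$ are inequivalent $\fk$-modules. Schur's lemma, the reality of $\fm$, and $\fm W=U$ now yield a subspace $Z\subset U_\CC$ with
\[
\fm_\CC=(\overline Y\wedge Z)\oplus(Y\wedge\overline Z),\qquad Z+\overline Z=U_\CC.
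\]
Moreover, $\fl$ preserves $Z$, because $[\fl,\fm]\subset\fm$.

Let $z,z'\in Z$ and $0\neq y\in Y$. By \eqref{eq:blocks}, the $\Lambda^2U_\CC$-component of $[\bar y\wedge z,y\wedge\bar z']$ belongs to $\fl_\CC$. By \eqref{eq:bracket}, this means that $\bar z'\wedge z\in\fl_\CC$. Therefore
\[
(\bar z'\wedge z)z=\langle z,z\rangle\bar z'-\langle\bar z',z\rangle z\in Z.
\]
If $\langle z,z\rangle\neq0$ for some $z\in Z$, then $\overline Z\subset Z$, so $Z=U_\CC$ and again $\fm=W\wedge U$. Hence $Z$ is isotropic, and $U_\CC=Z\oplus\overline Z$. For a unitary basis $z_j$ of $Z$, the real element $I'=i\sum_jz_j\wedge\bar z_j$ lies in $\fl$ and acts as $i$ on $Z$. Thus $J=I+I'\in\fh$ equals $i$ on $Y\oplus Z$ and $-i$ on $\overline Y\oplus\overline Z$. It commutes with $\fk$ and $\fl$, which preserve these subspaces. It also commutes with $\fm$, since $[J,\bar y\wedge z]=J\bar y\wedge z+\bar y\wedge Jz=0$.
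\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Only the equality case remains. Let $\Phi$ be given by Proposition~\ref{prop:parallel}, and lift it to $\widetilde M$, which is compact because $\Ric\geq(n-1)g$.

If $p=1$, then $k=1$ and $\Phi$ spans a parallel line bundle. By Proposition~\ref{prop:flat}, $\R=\Id$ and $\widetilde M$ is the unit sphere, so $\Phi$ is a constant vector in $\mathbb R^{n+1}$. The function $\langle\Phi,\rho\rangle$ is lifted from $M$ and has exactly one maximum point. Every deck transformation fixes that point and is therefore trivial. Hence $M$ is the unit sphere.

Let $p\geq2$. Then $\R\geq\Id$ by Proposition~\ref{prop:parallel}, and $\widetilde M$ is diffeomorphic to $S^n$ by \cite[Theorem~1]{BW}. If $\Sc\equiv0$, then $\widetilde M$ is the unit sphere. Otherwise choose $x\in\widetilde M$ with $\Sc_x\neq0$, so that $\tr\Sc_x>0$. Let $V$ be the fiber of $E_{\widetilde M}$ at $x$, and let $H$ be the identity component of the stabilizer of $\Phi_x$ in $SO(V)$. The holonomy group of $D$ at $x$ is connected and fixes $\Phi_x$, so it lies in $H$. An $H$-invariant subspace thus extends to a parallel subbundle, and Proposition~\ref{prop:flat} shows that $H$ acts irreducibly. We have $\fh\neq\so(V)$ because $0<k<\dim V$. The image of $\Sc_x$ lies in $\fh\cap\Lambda^2T_x\widetilde M$, because curvature annihilates parallel sections.

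Lemma~\ref{lem:algebra} now provides an orthogonal complex structure $J$ in the center of $\fh$. It commutes with the holonomy group and so extends to a parallel one. Hence $\widetilde M$ is Sasakian. It is not round, since $\Sc_x\neq0$ while the image of $\Sc_x$ annihilates the tangent vector $J\rho$. As $\dim V=n+1$ is even, $n$ is odd and $k=p$. Finally, $-\Id=\exp(\pi J)\in H$ fixes the nonzero $p$-vector $\Phi_x$, so $p$ is even.
\end{proof}

\section{Rigidity in the boundary case}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Assume equality, and let $\Phi$ be given by Proposition~\ref{prop:parallel}. The kernel $\{v\in E:\iota_v\Phi=0\}$ is a proper parallel subbundle, and it contains $\nu$ along $\Sigma$. Let $L$ be its orthogonal complement. Proposition~\ref{prop:flat} gives $\R=\Id$, so $D$ is flat.

We next apply Lemma~\ref{lem:vanishing} on the closed manifold $\Sigma$. The bundle $E_\Sigma$ is the orthogonal complement of $\nu$ in $E|_\Sigma$, with the projected connection, so $L|_\Sigma$ is a parallel subbundle of $E_\Sigma$. Regard $A=D\nu$ as a one-form on $\Sigma$ with values in $E|_\Sigma$. It is closed because $D$ is flat. For $v\in L|_\Sigma$ and $X\in T\Sigma$,
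\[
\langle Av^\top,X\rangle=\langle v^\top,AX\rangle=\langle v,D_X\nu\rangle=0,
\]
since $\nu$ is a section of the parallel bundle $L^\perp$. The lemma gives $A=0$.

Thus $M$ has constant curvature one and totally geodesic boundary. Near $\Sigma$ its metric is $\dd t^2+\cos^2t\,g_\Sigma$, so the double of $M$ is a smooth space form $S^n/\Gamma$. The preimage of $\Sigma$ in $S^n$ is a disjoint union of equators. Any two equators meet, so there is only one. The two open hemispheres it bounds are then the preimages of the interiors of the two copies of $M$. Hence $\Gamma$ preserves each hemisphere and fixes its center. Since $\Gamma$ acts freely, it is trivial, and $M$ is the unit hemisphere.

For the converse, let $M=S^n\cap\{x_{n+1}\geq0\}$, and write the constant form $\dd x_1\wedge\cdots\wedge\dd x_p$ along $M$ as $\rho\wedge\alpha+\beta$. Then $\beta\not\equiv0$ and $\iota_\nu\beta=0$. By \eqref{eq:cone} we have $\nabla_X\alpha=\iota_X\beta$ and $\nabla_X\beta=-X\wedge\alpha$. Alternating and tracing these equations gives \eqref{eq:pair} with $k=p$. Integration by parts then shows that the quotient \eqref{eq:rayleigh} of $\beta$ equals $p(n-p+1)$.
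\end{proof}

\end{document}
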